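\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
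\DeclareMathOperator{\ad}{ad}

\title{Level structure, punctures, and sharp bounds for arithmetic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G10, 14F35}

\begin{document}

\begin{abstract}
Let $X$ be a smooth curve over a finitely generated field $k$, and $\ell$ a prime invertible in $k$. Kadets and Litt proved that a semisimple arithmetic representation of $\pi_1(X_{\bar k})$ which is trivial modulo $\ell^N$ is trivial once $N$ exceeds a constant depending on $X$ and $\ell$, and asked whether $X$ can be replaced here by its function field. We show that it cannot, and we find the true dependence on the punctures. If these have degree at most $\delta$ over $k$, the constant is at most $\log_\ell\delta+O(1)$ in genus zero and $2\log_\ell\delta+O(1)$ in positive genus. The first bound is sharp over every $k$, and the factor $2$ is sharp for every curve of positive genus over a finite field. We also extend the theorem to residually nontrivial representations.
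\end{abstract}

\maketitle

\section{Introduction}
This paper asks how close to the trivial representation an arithmetic representation of the fundamental group of a curve can be. Kadets and Litt \cite{KL} showed that there is a bound independent of the rank, and deduced a bound for full level structures on Abelian schemes. Our main result (Theorem \ref{main}) makes their bound uniform over the open subsets of a given curve, up to an explicit logarithmic term, and shows that this term is best possible. The upper bound comes from a direct count of small divisors. The lower bounds come from hypergeometric local systems and from the action of surface braid groups on representations.

\subsection{Main results}
Let $k$ be a finitely generated field and $\ell\neq\operatorname{char}k$ a prime. Curves are smooth and geometrically connected. A continuous representation $\rho:\pi_1(X_{\bar k})\to\GL_n(\overline{\Z_\ell})$ is \emph{semisimple arithmetic} if $\rho\otimes\overline{\Q_\ell}$ is semisimple and extends to $\pi_1(X_{k'})$ for some finite extension $k'/k$.

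\begin{definition}
The \emph{level} of a nontrivial $\rho$ is the largest real number $N$ such that $\rho$ is trivial modulo $\ell^N$. Let $N(X,\ell)$ be the supremum of the levels of the nontrivial semisimple arithmetic representations of $\pi_1(X_{\bar k})$ of all ranks, or $0$ if there are none.
\end{definition}

The main theorem of \cite{KL} says that $N(X,\ell)$ is finite. We prove:

\begin{theorem}\label{main}
Let $\Xb/k$ be a proper curve of genus $g$. Put $\kappa=1$ if $g=0$ and $\kappa=2$ if $g\geq1$. There is a constant $C=C(\Xb,\ell)$ such that the following hold for all integers $\delta\geq1$.
\begin{enumerate}
\item If $D$ is any finite set of closed points of $\Xb$, each of degree at most $\delta$, then
\[N(\Xb\setminus D,\ell)\leq\kappa\log_\ell\delta+C.\]
\item There is a set $D$ of total degree at most $\delta$ with $N(\Xb\setminus D,\ell)\geq\log_\ell\delta-C$.
\item If $k$ is finite and $g\geq1$, there are sets $D$ of total degree at most $\delta$ with
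\[N(\Xb\setminus D,\ell)\geq(2-o(1))\log_\ell\delta\qquad(\delta\to\infty).\]
\end{enumerate}
\end{theorem}

The bound in (1) does not involve the number of punctures. Part (2) answers the questions at the end of \cite[\S5.3]{KL} in the negative: in no characteristic is $N(X,\ell)$ bounded in terms of $\ell$ and the function field of $X$, let alone its genus or gonality. It is a consequence of the following exact computation.

\begin{theorem}\label{exact}
For $a\geq1$ let $X_a=\PP^1_k\setminus(\{0,\infty\}\cup\mu_{\ell^a})$. Then $N(X_a,\ell)\geq a+\frac1{\ell-1}$. Equality holds if $\ell^a>2$ and $\mu_{\ell^{a+1}}\not\subset k(\mu_{\ell^a})$, and in particular for all large $a$.
\end{theorem}

The deduction of \cite[Corollary 1.1.3]{KL} from the Lang--N\'eron theorem applies without change, and gives:

\begin{corollary}
There is $C'=C'(\Xb,\ell)$ with the following property. Let $A$ be an Abelian variety over $\bar k(\Xb)$ whose points of bad reduction have degree at most $\delta$ over $k$. If all of $A[\ell^M]$ is rational and $\ell^M>C'\delta^\kappa$, then $A$ is isogenous to an isotrivial Abelian variety.
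\end{corollary}

Kadets and Litt also ask for a version of their theorem for residually nontrivial representations \cite[\S5.2]{KL}. We obtain one around any semisimple arithmetic representation.

\begin{theorem}\label{center}
Let $X/k$ be a curve and $\sigma:\pi_1(X_{\bar k})\to\GL_r(\overline{\Z_\ell})$ a semisimple arithmetic representation. There is $C=C(X,\sigma)$ with the following property. Let $m\geq1$, and put $N=C$ if $\operatorname{char}k=0$ and $N=C\log(2m)$ otherwise. Then every semisimple arithmetic $\rho$ with $\rho\equiv\sigma^{\oplus m}\bmod\ell^N$ is isomorphic to $\sigma^{\oplus m}$ over $\overline{\Q_\ell}$.
\end{theorem}

\subsection{Relation to previous work}
In characteristic zero, the finiteness of $N(X,\ell)$ is due to Litt \cite{Lit18}, whose bound is explicit in terms of the homotheties in the Galois image; its dependence on $\ell$ is studied in \cite{CM,Lit21}. Positive characteristic was treated in \cite{KL}. Our upper bounds follow the plan of these papers, which is to force unipotence by playing Galois eigenvalues against $\ell$-adic smallness. The use of Yu's theorem is taken from \cite{KL}, and that of Bogomolov's theorem from \cite{Lit18,Lit21}. Here $\ell$ is fixed and the curve varies. We know of no earlier matching lower bounds.

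For each fixed $m$, the existence of some $N$ in Theorem \ref{center} follows from \cite[Theorem 1.1.3]{Lit21}; see also \cite[Theorem 5.2.1]{KL}. What is new is the uniformity in $m$.

For Abelian varieties of bounded dimension over function fields of characteristic zero, uniform boundedness of torsion has been proved by Looper and Yap \cite{LY}, and with explicit constants by Gao and Gu \cite{GG}. Our examples in characteristic zero have unbounded rank. In positive characteristic, uniformity for arithmetic representations fails already in rank two with four punctures (Proposition \ref{ranktwo}).

\subsection{Outline of proof}
Rather than linearize Frobenius, we follow one linear functional along a chain of monomials in the matrices $\rho(\gamma)-1$. Each step of the chain raises the weight and costs one small divisor. Very small divisors are far apart along the chain, by the counting argument of Siegel \cite{Sie} and Brjuno \cite{Brj}, and this bounds the average cost. Passing to a power of Frobenius which fixes the punctures adds $\log_\ell\delta$ to that cost. The factor $\kappa$ appears because in positive genus the inertia generators have twice the weight of the other generators.

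For Theorem \ref{exact} we use a hypergeometric local system whose characteristic polynomials at $0$ and $\infty$ are coprime but $\ell$-adically very close. It is irreducible, yet its monodromy is cyclic modulo a large power of $\ell$.

For Theorem \ref{main}(3) we let the punctures move. Their Frobenius elements then approximate any element in a coset of a surface braid group. We write down a fixed point of the required shape for the corresponding Lie algebra action, make it nondegenerate, and apply Hensel's lemma. Nondegeneracy is achieved by adding punctures, an idea that goes back to Ramakrishna's auxiliary primes \cite{Ram}.

\section{Notation and preliminaries}
\subsection{Notation}
Let $v$ be the valuation on $\overline{\Q_\ell}$ with $v(\ell)=1$. The valuation of a matrix is the least valuation of an entry. We write $K$ for a finite extension of $\Q_\ell$, enlarged when necessary so that the representations at hand are defined over its ring of integers $\OO$. Every $\OO$-submodule of $\Mat_n(\OO)$ is closed, so convergent series may be treated as finite linear combinations. We write $G_k$ for the absolute Galois group, $\chi$ for the $\ell$-adic cyclotomic character, and $\pi_1^\ell$ for the maximal pro-$\ell$ quotient of $\pi_1$. A representation of positive level factors through $\pi_1^\ell(X_{\bar k})$. Frobenius means arithmetic Frobenius.

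For a word $I=(i_1,\dots,i_s)$ we put $x^I=x_{i_1}\cdots x_{i_s}$. For $a\in\Z^d$ we put $\lambda^a=\prod\lambda_i^{a_i}$ and $\|a\|=\sum|a_i|$. Given weights $w_1,\dots,w_d$, we put $w(I)=\sum_jw_{i_j}$ and $w(a)=\sum a_iw_i$.

\subsection{Basic properties}\label{basic}
An element $F\in G_k$ induces an automorphism $\phi$ of $\pi_1(X_{\bar k})$, well defined up to inner automorphisms. If $F$ fixes a puncture with inertia generator $\gamma\in\pi_1^\ell(X_{\bar k})$, then $\phi(\gamma)$ is conjugate to $\gamma^{\chi(F)}$.

A continuous semisimple representation is arithmetic if and only if its isomorphism class is fixed by an open subgroup of $G_k$ \cite[Proposition 3.1.1]{Lit21}. Over a finite field it is enough that a power of Frobenius fix it, since the stabilizer of the trace is closed. If $\rho$ is semisimple arithmetic, then $\rho\phi^h\simeq\rho$ for some $h\geq1$. After replacing $\rho$ by $\bigoplus_{j<h}\rho\phi^j$, which has the same level, there is therefore a $K$-algebra automorphism $\Phi$ of $\Mat_n(K)$ with
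\begin{equation}\label{equiv}
\Phi\circ\rho=\rho\circ\phi.
\end{equation}

We use the following form of Yu's theorem \cite{Yu}; compare \cite[Proposition 3.1.9]{KL}. If $\alpha_1,\dots,\alpha_d\in\OO^\times$ are algebraic, there is a constant $c$ such that
\begin{equation}\label{yu}
v(\alpha^a-1)\leq c\log(2+\|a\|)\qquad\text{for all $a\in\Z^d$ with $\alpha^a\neq1$.}
\end{equation}

\section{Small divisors}
\subsection{The Brjuno sum}
Let $\lambda_1,\dots,\lambda_d\in\OO^\times$, and let $w_1,\dots,w_d$ be integers between $1$ and $W$. Throughout this section we assume that $\lambda^a\neq1$ whenever $w(a)\neq0$. Define
\[\omega(u)=\max\{v(\lambda^a-1): 1\leq w(a)\leq u,\ \|a\|\leq(W+2)w(a)\},\qquad\beta=\sum_{u\geq1}\frac{\omega(u)}{u(u+1)},\]
where an empty maximum is $0$.

\begin{lemma}\label{beta}
\begin{enumerate}
\item If $w_i=1$ and $\lambda_i=Q$ for all $i$, and $v(Q-1)>\frac1{\ell-1}$, then $\beta=v(Q-1)+\frac1{\ell-1}$.
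\item If $\lambda_i=\alpha_i^f$, where $f\geq1$ and the $\alpha_i$ lie in a finite set of algebraic numbers in $\OO^\times$, then $\beta\leq v(f)+C$. Here $C$ depends only on this set and on $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we have $v(Q^u-1)=v(Q-1)+v(u)$, so $\omega(u)=v(Q-1)+\lfloor\log_\ell u\rfloor$. Since $\sum_{u\geq U}1/(u(u+1))=1/U$, we get $\beta=v(Q-1)+\sum_{j\geq1}\ell^{-j}$.

In (2) choose $h\geq1$ with $\alpha^h\equiv1\bmod\ell^2$ for every $\alpha$ in the set. If $w(a)\neq0$, then
\[v(\lambda^a-1)\leq v(\alpha^{hfa}-1)=v(f)+v(\alpha^{ha}-1).\]
Collecting equal $\alpha_i$ and applying \eqref{yu} gives $\omega(u)\leq v(f)+c\log(2+h(W+2)u)$. Now sum over $u$.
\end{proof}

\subsection{The nilpotence theorem}
The next result takes the place of the linearization theorem of \cite{KL}.

\begin{theorem}\label{nilp}
Let $\Phi$ be a $K$-algebra automorphism of $\Mat_n(K)$, and let $x_1,\dots,x_d\in\Mat_n(K)$. Suppose that $\Phi(x_i)-\lambda_ix_i$ is an $\OO$-linear combination of monomials $x^I$ with $w(I)>w_i$. If $v(x_i)\geq\nu w_i$ for all $i$, with $\nu>\beta$, then all sufficiently long monomials in the $x_i$ vanish.
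\end{theorem}
\begin{proof}
The $K$-span of the $x^I$ with $w(I)\geq L$ decreases with $L$, so it equals a fixed $\Phi$-stable space $B$ for all large $L$. Suppose $B\neq0$. Choose a nonzero linear map $\tau:B\to\overline K$ with $\tau\Phi=\mu\tau$ for some $\mu$. All words with $\lambda^I=\mu$ have the same weight; take $L$ larger than that weight.

Choose $I_0$ with $w(I_0)\geq L$ and $\tau(x^{I_0})\neq0$. Given $I_j$, expand $\Phi(x^{I_j})$ letter by letter and apply $\tau$. This writes $(\mu-\lambda^{I_j})\tau(x^{I_j})$ as an $\OO$-linear combination of values $\tau(x^{I})$, where $I$ is obtained from $I_j$ by replacing one or more letters by words of greater weight. We can therefore choose such a word $I_{j+1}$ with
\[v(\tau(x^{I_{j+1}}))\leq v(\tau(x^{I_j}))+e_j,\qquad e_j:=v(\mu-\lambda^{I_j})<\infty.\]
Since $v(\tau(x^I))\geq\nu w(I)-O(1)$, we obtain
\begin{equation}\label{chain}
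\nu\,w(I_M)\leq\sum_{j<M}e_j+O(1)\qquad(M\to\infty).
\end{equation}

A replacement which raises the weight by $u\geq1$ changes the vector of letter multiplicities by at most $1+W+u\leq(W+2)u$ in norm. For $s>0$ put $u(s)=\inf\{u:\omega(u)\geq s\}$. If $i<j$ and $e_i,e_j\geq s$, then $v(\lambda^{I_j}/\lambda^{I_i}-1)\geq s$, and hence $w(I_j)-w(I_i)\geq u(s)$. Thus the number of $j<M$ with $e_j\geq s$ is at most $1+w(I_M)/u(s)$, and the term $1$ may be dropped if $e_M\geq s$. Moreover $\int_0^\infty ds/u(s)=\beta$.

If the $e_j$ are bounded above, integrating over $s$ gives $\sum_{j<M}e_j\leq\beta w(I_M)+O(1)$. Otherwise there are infinitely many $M$ with $e_M\geq e_j$ for all $j<M$, and for these $\sum_{j<M}e_j\leq\beta w(I_M)$. In both cases \eqref{chain} gives $\nu\leq\beta$, a contradiction.
\end{proof}

\section{Main theorem}
\subsection{The upper bound}
\begin{proposition}\label{genus0}
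Let $X$ have genus zero. Suppose $F\in G_k$ fixes every geometric puncture and $\frac1{\ell-1}<v(\chi(F)-1)<\infty$. Then $N(X,\ell)\leq v(\chi(F)-1)+\frac1{\ell-1}$.
\end{proposition}
\begin{proof}
Let $\rho$ be semisimple arithmetic and trivial modulo $\ell^N$, where $N$ exceeds the bound. We may assume \eqref{equiv}. The group $\pi_1^\ell(X_{\bar k})$ is generated by inertia generators $\gamma_j$. Put $x_j=\rho(\gamma_j)-1$. As $\phi(\gamma_j)$ is conjugate to $\gamma_j^{\chi(F)}$, the difference $\Phi(x_j)-\chi(F)x_j$ is an integral combination of monomials of degree at least $2$. By Theorem \ref{nilp} and Lemma \ref{beta}(1), $\rho$ is unipotent. Being semisimple, it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Spread $\Xb$ out to a smooth proper curve over a normal finitely generated $\Z[1/\ell]$-algebra with fraction field $k$. Let $F\in G_k$ be a Frobenius element at a closed point, raised to a power such that $q=\chi(F)\equiv1\bmod\ell^2$. Put $f=\operatorname{lcm}(1,\dots,\delta)$. Then $F^f$ fixes $D(\bar k)$ pointwise and $v(f)\leq\log_\ell\delta$. If $g=0$, Proposition \ref{genus0} applied to $F^f$ finishes the proof.

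Suppose $g\geq1$, and let $T$ be the Tate module of the Jacobian of $\Xb$. By Weil, $T\otimes K$ has a basis of $F$-eigenvectors $t_i$, whose eigenvalues $\alpha_i$ are algebraic of absolute value $q^{1/2}$. Scale them and choose $e\geq0$ so that $T\otimes\OO\subset\sum\OO t_i\subset\ell^{-e}T\otimes\OO$. These choices do not depend on $D$.

Let $X=\Xb\setminus D$, and let $\phi$ be induced by $F^f$. Let $\rho$ be semisimple arithmetic, trivial modulo $\ell^N$ with $N>2e$, and satisfying \eqref{equiv}. The group $\pi_1^\ell(X_{\bar k})$ is generated by lifts $a_1,\dots,a_{2g}$ of a basis of $T$ together with inertia generators $\gamma_j$. Give $x_i=\rho(a_i)-1$ weight $1$ and $y_j=\rho(\gamma_j)-1$ weight $2$, and let $\mathscr W_s$ be the $\OO$-span of the monomials of weight at least $s$. The map $\gamma\mapsto\rho(\gamma)-1\in\mathscr W_1/\mathscr W_2$ is a homomorphism killing the $\gamma_j$, so it factors through $T$. Let $x:T\otimes K\to\Mat_n(K)$ be the linear map with $x(a_i)=x_i$. Then
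\[\Phi(x(t))-x(F^ft)\in\mathscr W_2\quad(t\in T\otimes\OO),\qquad\Phi(y_j)-q^fy_j\in\mathscr W_3.\]
Put $x_i'=\ell^{-e}x(t_i)$ and $y_j'=\ell^{-2e}y_j$, and define $\mathscr W_s'$ from these matrices in the same way. Then $\mathscr W_s\subset\ell^{es}\mathscr W'_s$, so
\[\Phi(x_i')-\alpha_i^fx_i'\in\mathscr W_2',\qquad\Phi(y_j')-q^fy_j'\in\mathscr W_3'.\]
All the $x_i'$ and $y_j'$ have valuation at least $N-2e$. By Theorem \ref{nilp}, $\rho$ is unipotent, hence trivial, as soon as $N/2-e>\beta$. By Lemma \ref{beta}(2), $\beta\leq\log_\ell\delta+O(1)$ with a constant independent of $D$.
\end{proof}

\subsection{Hypergeometric representations}
We use Levelt's theorem \cite[Proposition 3.3 and Theorem 3.5]{BH}: if $A,B\in\GL_n(\overline{\Q_\ell})$ have coprime characteristic polynomials and $A-B$ has rank one, then the pair $(A,B)$ is irreducible, and the two polynomials determine it up to simultaneous conjugation.

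\begin{proof}[Proof of Theorem \ref{exact}]
The upper bound is Proposition \ref{genus0}, applied to an $F$ with $v(\chi(F)-1)=a$. Such an $F$ exists for all large $a$, because $\chi$ has open image.

For the lower bound, let $\zeta\in\overline{\Q_\ell}$ be a primitive $\ell$-th root of unity. Write $\zeta-1=\eps\eta$ with $v(\eps),v(\eta)>0$, and let $n=\ell^b$ with $b\geq1$. Let $C_0$ and $C_1$ be the companion matrices of $T^n$ and $(T-\eta)^n$, and put
\[A=1+\eps C_0,\qquad B=1+\eps C_1.\]
These have characteristic polynomials $(T-1)^n$ and $(T-\zeta)^n$, and $A-B$ has rank one. Since $\det A^{-1}B=\zeta^n=1$, the matrix $A^{-1}B$ is a transvection.

The group $\Gamma=\pi_1^\ell(\PP^1_{\bar k}\setminus\{0,1,\infty\})$ has inertia generators $\gamma_0,\gamma_1,\gamma_\infty$, subject only to $\gamma_0\gamma_1\gamma_\infty=1$. Sending them to $A$, $A^{-1}B$, $B^{-1}$ defines a continuous irreducible representation $\rho$. An element of $G_{k(\mu_\ell)}$ sends each generator to a conjugate of its $c$-th power, for some $c\equiv1\bmod\ell$. This preserves the two characteristic polynomials and the property of being a transvection. By Levelt's theorem it fixes the class of $\rho$, so $\rho$ is arithmetic.

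Pull $\rho$ back to $X_a$ along $t\mapsto t^{\ell^a}$. The result is semisimple arithmetic, and its image is the closed normal subgroup of $\rho(\Gamma)$ generated by $A^{-1}B$ and $A^{\ell^a}$. So it has infinite image, and its level is the smaller of $v(A-B)$ and $v(A^{\ell^a}-1)$. By the binomial theorem,
\[v(A^{\ell^a}-1)\geq\min_{1\leq j\leq\ell^a}\bigl(a-v(j)+jv(\eps)\bigr).\]
The right side does not depend on $n$. It tends to $a+\frac1{\ell-1}$ as $v(\eps)$ increases to $\frac1{\ell-1}$, because $j\geq1+(\ell-1)v(j)$. For fixed $\eps$,
\[v(A-B)\geq\min_{1\leq j\leq n}\bigl(b-v(j)+jv(\eta)\bigr),\]
and this tends to infinity with $b$. The lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Fix a finite map $\Xb\to\PP^1_k$ of degree $d$. The complement $D$ of the preimage of $X_a$ has total degree at most $d(\ell^a+2)$. Pulling back the representations just constructed restricts them to an open subgroup, so they stay semisimple arithmetic with infinite image. Hence $N(\Xb\setminus D,\ell)\geq a$. Take the largest $a$ with $d(\ell^a+2)\leq\delta$; bounded $\delta$ are absorbed in $C$.
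\end{proof}

\subsection{An infinitesimal fixed point}
For the rest of this section $k=\F_q$ and $g\geq1$. Replacing $k$ by a fixed finite extension changes degrees by a bounded factor, which does not affect Theorem \ref{main}(3). So we may assume that Frobenius $F$ acts trivially on $T/\ell^2$. Let $H=T\otimes\Q_\ell$, with its symplectic form $\langle\,,\rangle$, and let $\theta=\log F/\log q\in\End H$. The operator $\theta$ is unchanged by further extensions of $k$, and $\langle\theta c,c'\rangle+\langle c,\theta c'\rangle=\langle c,c'\rangle$.

Let $\f$ be the free graded $\Q_\ell$-Lie algebra on $H$, in weight $1$, and $y_1,\dots,y_m$, in weight $2$. Define derivations $\Theta$ and $\partial_{j,c}$, for $c\in H$, by
\[\Theta|_H=\theta,\quad\Theta y_j=y_j;\qquad\partial_{j,c}(c')=\langle c,c'\rangle y_j,\quad\partial_{j,c}(y_j)=-[c,y_j],\quad\partial_{j,c}(y_i)=0\ \ (i\neq j).\]
Let $\mathfrak d$ be the $\Q_\ell$-Lie algebra generated by the $\partial_{j,c}$.

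Let $\g=\mathfrak{sl}_n(K)$, let $\mathscr N\subset\g$ be the orbit of nilpotent matrices of rank one, and put $\mathscr V=\Hom(H,\g)\times\mathscr N^m$. We regard a point $p=(u,z_1,\dots,z_m)$ of this smooth $K$-variety as a homomorphism $p:\f\to\g$ of $\Q_\ell$-Lie algebras. Each $\partial\in\Q_\ell\Theta+\mathfrak d$ defines a $\PGL_n$-invariant vector field $p\mapsto p\circ\partial$ on $\mathscr V$. Near a surjective $p$ the action of $\PGL_n$ is free and the quotient $\mathscr M$ is smooth. We identify the germ of $\mathscr M$ with a slice transverse to the orbit.

\begin{proposition}\label{infinitesimal}
Let $r\geq2$ and $n=2r$. There are $K$, $m$, a surjective $P=(u,z)\in\mathscr V$, and $\partial,\partial'\in\mathfrak d$ with $\partial$ of weight $1$, such that:
\begin{enumerate}
\item the entry $u(c)_{ab}$ vanishes unless $b-a\geq r$, and $(z_j)_{ab}$ vanishes unless $b-a\geq-1$;
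\item the vector fields $\Theta+\partial$ and $\partial'$ on $\mathscr M$ vanish at $P$, and if $A,A'$ are their linear parts there, the polynomial $\det(A+sA')$ is nonzero.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a zero of $\Theta+\partial$.} Index rows and columns by $-r,\dots,r-1$. Let $h$ be diagonal with $h_{aa}=a$, let $E_{a,b}$ be the matrix units, and put $E_a=E_{a+1,a}$. For $\partial=\sum_j\partial_{j,c_j}$, the identity $P\circ(\Theta+\partial)=\ad h\circ P$ says
\begin{equation}\label{system}
[h,u(x)]-u(\theta x)=\sum_j\langle c_j,x\rangle z_j\quad(x\in H),\qquad[h+u(c_j),z_j]=z_j.
\end{equation}
Choose $K$ so that $\theta$ has an eigenvector $\psi$ in $H^\vee\otimes K$. Write $\psi=\langle e,\cdot\rangle$, so that $\psi(e)=0$. Choose $e'\in H\otimes K$ and $\varphi\in H^\vee\otimes K$ with $\psi(e')=\varphi(e)=1$. Put
\[U(c)=\varphi(c)E_{-r,r-1}+\psi(c)\Bigl(\sum_{0\leq b<r-1}E_{-r,b}+\sum_{-r<a<0}E_{a,r-1}\Bigr),\qquad u(c)=[U(c),h].\]
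The nonzero entries of $U(c)$ have negative row index and nonnegative column index. Hence $U(c)U(c')=0$ and $h+u(c)=(1+U(c))h(1+U(c))^{-1}$. The second equation in \eqref{system}, and property (1), therefore hold for all matrices of the form
\[z_j=b_j(1+U(c_j))E_{a_j}(1-U(c_j))=b_j\bigl(E_{a_j}+[U(c_j),E_{a_j}]-U(c_j)E_{a_j}U(c_j)\bigr),\qquad b_j\in K^\times.\]
The right side of the first equation depends only on the moments $M_i(a)=\sum_{j:a_j=a}b_jc_j^{\otimes i}$ for $i\leq3$. Since $H$ is Zariski dense in $H\otimes K$, finitely many $b_j$ and $c_j\in H$ can be chosen to make these moments arbitrary symmetric tensors. We take $M_0(a)=1$ for all $a$, and set every moment not mentioned below equal to zero.

The left side of the first equation is supported on the same positions as $U$. Its entries are constant multiples of $\psi(x)$, except in the corner $(-r,r-1)$. We match them one at a time.
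\begin{itemize}
\item For $0\leq a<r-2$ we have $[U(c),E_a]=\psi(c)E_{-r,a}$. For $-r<a\leq-2$ we have $[U(c),E_a]=-\psi(c)E_{a+1,r-1}$. The moment $M_2(a)=e\otimes e'+e'\otimes e$ contributes $\pm\psi(x)$ in that position and nothing else.
\item For $a=r-2$ and $a=-r$, the moment $M_2(a)=e\otimes e$ contributes $\psi(x)[U(e),E_a]$. This equals $\psi(x)E_{-r,r-2}$ and $-\psi(x)E_{-r+1,r-1}$ respectively.
\item For $a=-1$ we have $U(c)E_{-1}U(c)=\psi(c)^2E_{-r,r-1}$. Multiplication by $\psi^2$ is injective on linear forms, so a suitable $M_3(-1)$ contributes any given linear form in $x$ to the corner.
\end{itemize}
Suitable multiples of these moments solve \eqref{system}. Since $UE_aU=0$ for $a\neq-1$, we also have $\sum z_j=\sum E_a$.

Now add further indices $j$ with $c_j=0$ and $z_j=\pm bE_a$, for both signs, all $a$, and all $b$ in a basis of $K/\Q_\ell$. This preserves \eqref{system} and $\sum z_j$. The image of $\f$ then contains the algebra $\mathfrak n$ of strictly lower triangular matrices over $K$, and a matrix $u(c)$ with nonzero corner entry. That matrix spans $\g/[\mathfrak n,\g]$ over $K$, so it generates $\g$ as an $\mathfrak n$-module over $K$. Thus the image contains $[\mathfrak n,\g]$, the space of traceless matrices with zero corner entry. Bracketing $u(c)$ with diagonal matrices gives the rest of $\g$. Call this surjective solution $P_0$, and the variety containing it $\mathscr V_0$.

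\emph{Step 2: reduction to a Hessian.} Add two last indices, with $c_{m-1}=c_m=0$, so that $\mathscr V=\mathscr V_0\times\mathscr N^2$. Put $E=E_{-1}$. For each $s\in\Q_\ell^\times$, the point $P=(P_0,sE,-sE)$ is a surjective solution of \eqref{system} satisfying (1).

The variety $\mathscr V$ is symplectic: use $\langle\,,\rangle$ and the trace form on $\Hom(H,\g)$, and the Kirillov--Kostant form on $\mathscr N$. With suitable signs on the factors, $\partial_{j,c}$ is the Hamiltonian vector field of $\tr(z_ju(c))$. Let $\mathscr H$ be the $\Q_\ell$-Lie algebra which these functions generate under the Poisson bracket. The Hamiltonian field of any element of $\mathscr H$ comes from $\mathfrak d$.

Up to sign, the moment map is $\mu=\sum z_j\pm\sum_i[u(e_i),u(e_{g+i})]$, for a symplectic basis $(e_i)$ of $H$. At $P$ it takes the regular nilpotent value $\sum E_a$, and its differential is onto because the action is free. So the differentials of $\tr\mu^2,\dots,\tr\mu^n$ are independent on $T_P\mathscr M$. Their common kernel $S$ is the image of $\ker d\mu$, that is, the image of the Poisson tensor of $\mathscr M$. This tensor thus induces an isomorphism $S^\vee\to S$. The same holds at $P_0$, and we write $S_0$ for the corresponding space.

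Hamiltonian fields of invariant functions preserve $\mu$, and $\Theta\mu=\mu$. Hence $A$ preserves $S$ and has eigenvalues $2,\dots,n$ on $T_P\mathscr M/S$. Suppose that $\eta\in\mathscr H$ has a critical point at $P$ with Hessian nondegenerate on $S$, and let $\partial'\in\mathfrak d$ give its Hamiltonian field. Then $A'$ has image in $S$ and is invertible on $S$, which proves (2). It remains to find $\eta$ for some $s$.

\emph{Step 3: construction of $\eta$.} Let $\Sigma\subset\mathscr V_0$ be a slice through $P_0$. Use the coordinates $(p,y,y')\mapsto(p,sy,sy')$ on the slice $\Sigma\times\mathscr N^2$ for $\mathscr M$, so that $P=(P_0,E,-E)$ for every $s$. Below, $Y$ denotes a Lie polynomial over $\Q_\ell$ in the matrices making up $p\in\mathscr V_0$, and $Z$ denotes an associative polynomial over $\Q_\ell$ in the operators $\ad Y$.

We claim that $Y:\Sigma\to\g$ and $Z:\Sigma\to\End_K\g$ can have arbitrary $2$-jets at $P_0$. The values are arbitrary, since $P_0$ is surjective and the adjoint representation is absolutely irreducible. Consider the differentials $dY:T_{P_0}\Sigma\to\g$ of those $Y$ with $Y(P_0)=0$. A tangent vector killed by all of them is a first order deformation of $P_0$ which factors through $\g$. It is thus given by a $\Q_\ell$-derivation of $\g$. Such a derivation is inner, so the vector is tangent to the orbit, and hence zero. The differentials $dY$ form a left $\End_K\g$-module with no common kernel, so they fill $\Hom_K(T_{P_0}\Sigma,\g)$. Brackets then give all second order terms, as $[\g,\g]=\g$. The claim for $Z$ follows by taking sums of products.

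Next, for $i\neq j$ the bracket of $\tr(z_iu(c))$ and $\tr(z_ju(c'))$ is $\pm\langle c,c'\rangle\tr(z_iz_j)$, so $\tr(z_iz_j)\in\mathscr H$. Grade functions by their degree in $(z_{m-1},z_m)$. The part of the Poisson bracket coming from the last two factors lowers this degree by one, and the remaining part preserves it. By induction on length, $\mathscr H$ therefore contains
\[\tr(z_{m-1}Y),\qquad\tr(z_mY),\qquad\tr(z_m\,Z(z_{m-1}))\]
for all $Y$ and $Z$, up to terms of higher degree. Dividing by $s$ or $s^2$, we see that each of $\tr(yY)$, $\tr(y'Y)$ and $\tr(y'Z(y))$ is the value at $s=0$ of a polynomial family of functions which lie in $\mathscr H$ for $s\in\Q_\ell^\times$.

By the claim, sums of these limit functions realize the $2$-jet of any function $l_p(y)+l'_p(y')+B_p(y,y')$, where $l_p,l_p'$ are linear forms and $B_p$ is a bilinear form, all depending analytically on $p$. In particular their differentials fill the cotangent space at $P$. They also realize, up to a constant, the $2$-jet of
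\[B(y-E,y'+E)+R(p)\,l(y).\]
Here we take $B$ perfect on $T_E\mathscr N\times T_{-E}\mathscr N$, we take $l(E)=1$, and we take $R$ vanishing to second order at $P_0$ with Hessian nondegenerate on $S_0$. This function is critical at $P$. Its Hessian is nondegenerate on $S_0\oplus T_E\mathscr N\oplus T_{-E}\mathscr N$, which is the limit of $S$ as $s\to0$. For small $s\neq0$, the corresponding element of $\mathscr H$ has differential $O(s)$. We cancel this differential by adding a combination, with coefficients $O(s)$, of families whose differentials at $s=0$ form a $\Q_\ell$-basis of the cotangent space. The result is the required $\eta$.
\end{proof}

\subsection{The lower bound in positive genus}
\begin{proof}[Proof of Theorem \ref{main}(3)]
Fix $r\geq2$ and the data of Proposition \ref{infinitesimal}. For each large $t$ we will construct a nontrivial semisimple arithmetic representation of level at least $(2-\frac1{r+1})t-O(1)$, ramified at no more than $m+1$ points, each of degree $O(\ell^t)$. As $r$ is arbitrary, this suffices. Implied constants are independent of $t$.

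\emph{Step 1: the braid group.} Extend $k$ so that $\Xb$ has a rational point $\infty$, and so that the space $\mathscr C$ of tuples $(p_0,\dots,p_m)$ of distinct points of $\Xb\setminus\infty$ has a rational base point. Let $\Pi=\pi_1^\ell(\mathscr C_{\bar k})$. The kernel $\Gamma\subset\Pi$ of forgetting $p_0$ is the pro-$\ell$ fundamental group of the fiber \cite[Proposition 2.2]{MT}. It is free on lifts $a_i$ of a basis of $T$ and inertia generators $\gamma_1,\dots,\gamma_m$. A point of $\mathscr C(\F_{q^f})$ has a Frobenius element $\phi\in\Pi F^f$. Conjugation by $\phi$ on $\Gamma$ is identified with the Frobenius action on the geometric pro-$\ell$ fundamental group of $\Xb\setminus\{\infty,p_1,\dots,p_m\}$.

Grade the $\Q_\ell$-Malcev Lie algebra of $\Gamma$ by the weights of $F$. Each $\log\gamma_j$ is a $q$-eigenvector for the product of $F$ with an inner automorphism. Since $1$ is not an eigenvalue of $F$, that product is conjugate to $F$ in the Malcev group. So $\log\gamma_j=\exp(\ad d_j)y_j$ for some $d_j$, with $Fy_j=qy_j$. This identifies the Malcev algebra with the completion of $\f$, and $F$ with $\exp(\log q\cdot\Theta)$.

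A braid moving $p_j$ along a loop of class $c$ acts unipotently. With the appropriate sign conventions, its logarithm is $\partial_{j,c}$ plus terms of higher weight; these are the standard relations in the graded Lie algebra of a surface braid group \cite{Bez}, \cite[\S2]{NTU}. For any $L$, the Lie algebra of the image of $\Pi$ in $\operatorname{Aut}(\f/\f_{>L})$ is $F$-stable, hence graded. It therefore contains the image of $\mathfrak d$.

\emph{Step 2: choice of the punctures.} Put $\eps=\ell^t$, and let $[\eps]$ act on $\f$ by $\eps^w$ in weight $w$. Let $d$ exceed the weights occurring in $\partial'$. By Proposition \ref{infinitesimal}(2), $(A+\eps^dA')^{-1}=O(\eps^{-c})$ for some integer $c\geq0$. Put $L=2c+6$ and $f=\ell^{t+t_0}$, with $t_0$ a large constant, and let
\[\xi=f\log q\cdot(\Theta+\partial+\eps^d\partial'),\qquad\Xi=[\eps]^{-1}\xi[\eps].\]
Then $\Xi-f\log q\cdot\Theta$ lies in $\ell^{t_0}$ times a fixed finitely generated $\Z_\ell$-submodule of $\mathfrak d$. By Step 1 and the Campbell--Hausdorff formula, for $t_0$ large there is $b\in\Pi$ with $\exp\Xi=bF^f$ on $\f/\f_{>L}$.

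Fix a lattice in $\f/\f_{>L}$ stable under $\Pi$ and $F$, and let $\Pi_t\subset\Pi$ be the subgroup acting trivially on it modulo $\eps^L$. Its index is $\ell^{O(t)}$. The closed subgroup generated by $\Pi_t$ and $bF^f$ defines a geometrically connected \'etale cover of $\mathscr C_{\F_{q^f}}$. Geometrically this cover is Galois with group an $\ell$-group, so the direct image of $\F_\ell$ is an iterated extension of constant sheaves. The sum of the compactly supported Betti numbers of the cover is thus $\ell^{O(t)}$, which is less than $q^{f/2}$ for large $t$. By the trace formula and \cite[3.3.1]{Del}, the cover has a rational point. We obtain a point of $\mathscr C(\F_{q^f})$ whose Frobenius satisfies
\begin{equation}\label{approx}
\phi=\exp\Xi+O(\eps^L)\quad\text{on }\f/\f_{>L}.
\end{equation}

\emph{Step 3: Hensel's lemma.} Fix a small closed polydisk $\mathscr U$ about $P$ in $\mathscr V$, the product of a polydisk in $\PGL_n$ and one in the slice. Estimates below are in the supremum norm on the rigid space $\mathscr U$, so they hold for derivatives as well. For $x$ in the completion of $\f$, let $\bar x$ be its truncation to weights at most $L$. For $p=(u,z)\in\mathscr U$ define $\rho_p:\Gamma\to\SL_n$ by
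\[\rho_p(a_i)=\exp p([\eps]\overline{\log a_i}),\qquad\rho_p(\gamma_j)=g_j(1+\eps^2z_j)g_j^{-1},\quad g_j=\exp p([\eps]\bar d_j).\]
Every $\gamma\in\Gamma$ is a power series in the $a_i-1$ and $\gamma_j-1$ with coefficients in $\Z_\ell$, and its terms of weight greater than $L$ contribute $O(\eps^{L+1})$ to $\rho_p(\gamma)$. Hence, uniformly in $\gamma$,
\begin{equation}\label{magnus}
\log\rho_p(\gamma)=p([\eps]\overline{\log\gamma})+O(\eps^{L+1}).
\end{equation}

A representation $\rho$ into $\SL_n$ which is close to the trivial one and sends each $\gamma_j$ to a transvection has coordinates $(\eps^{-1}\log\rho(a_i),\eps^{-2}\log\rho(\gamma_j))\in\mathscr V$. The coordinates of $\rho_p$ are $p+O(\eps)$, so they define an automorphism of $\mathscr U$ for large $t$. The representation $\rho_p\circ\phi$ also sends each $\gamma_j$ to a transvection. Let $p'=p\circ\exp\xi$ be the time one flow of $p$ along $\xi$, so that $p'\circ[\eps]=p\circ[\eps]\circ\exp\Xi$. By \eqref{approx} and \eqref{magnus}, the coordinates of $\rho_p\circ\phi$ and $\rho_{p'}$ differ by $O(\eps^{L-1})$. Thus $\rho_p\circ\phi=\rho_{\Psi(p)}$ for an analytic map $\Psi$ with $\Psi(p)=p'+O(\eps^{L-1})$.

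Restrict $\Psi$ to the slice and project to the slice, obtaining a map $\overline\Psi$. The flow of $\xi$ on $\mathscr M$ fixes $P$, so
\[\overline\Psi(P)=P+O(\eps^{L-1}),\qquad d\overline\Psi_P=\exp\bigl(f\log q\cdot(A+\eps^dA')\bigr)+O(\eps^{L-1}).\]
Therefore $(d\overline\Psi_P-1)^{-1}=O(\eps^{-c-1})$. Since $L-1>2(c+1)$, Hensel's lemma gives a fixed point $p=P+O(\eps^4)$ of $\overline\Psi$ for large $t$. Then $\rho_p\circ\phi\simeq\rho_p$. The representation $\rho_p$ is absolutely irreducible, because its coordinates are close to $P$. By \S\ref{basic} it is arithmetic.

\emph{Step 4: the level.} Conjugate $\rho_p$ by a diagonal matrix which multiplies the $(a,b)$ entry by $\eps^{(b-a)/(r+1)}$. By Proposition \ref{infinitesimal}(1), the matrices $\eps u(a_i)$ and $\eps^2z_j$ attached to $P$ now have valuation at least $(2-\frac1{r+1})t-O(1)$. The conjugation lowers valuations by less than $2t$, so the same holds for the matrices attached to $p$. The generators of $\rho_p$ are built from exponentials of fixed Lie polynomials in these matrices, so $\rho_p$ has the required level.
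\end{proof}

\section{Remarks and extensions}
\subsection{Four punctures}
A much simpler use of Hensel's lemma gives examples of rank two. The computation is in the spirit of Labute's work on linking numbers \cite{Lab}.

\begin{proposition}\label{ranktwo}
Let $\ell$ be odd and $q\equiv1\bmod\ell$. Let $z\in\F_q\setminus\{0,1\}$ be such that none of $z$, $1-z$, $z/(1-z)$ is an $\ell$-th power. Then the geometric fundamental group of $\PP^1_{\F_q}\setminus\{0,1,z,\infty\}$ has an absolutely irreducible arithmetic representation into $\SL_2(\Z_\ell)$ of level $v(q-1)$.
\end{proposition}

Such $z$ exist for large $q$: take $z=cs^\ell$, where $c$ is not an $\ell$-th power and $(s,t)$ is a point of the curve $cs^\ell+c^2t^\ell=1$ with $st\neq0$. So for odd $\ell$ and in every positive characteristic, the level is unbounded even when the genus, the number of geometric punctures, the rank and the coefficient ring are all fixed.

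\begin{proof}
Let $(z_1,z_2,z_3)=(0,1,z)$, with inertia generators $\gamma_i$ freely generating $\pi_1^\ell$. Let $F_i$ be a lift of Frobenius in the corresponding decomposition group, and write a fixed lift of Frobenius as $g_iF_i$ with $g_i$ geometric. It acts by $\phi(\gamma_i)=g_i\gamma_i^qg_i^{-1}$. Let $c_{ih}$ be the exponent of $\gamma_h$ in the image of $g_i$ in the abelianization. Below, $(i,j,h)$ is a cyclic permutation of $(1,2,3)$. The order $\ell$ Kummer character of $t-z_h$ takes the value $((z_j-z_h)/(z_i-z_h))^{(q-1)/\ell}\neq1$ on $F_jF_i^{-1}=g_j^{-1}g_i$. Hence $c_{jh}-c_{ih}$ is a unit.

Let $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(-1,-1)$, so that $\det(e_i,e_j)=1$. Let $n(e)$ be the matrix of $x\mapsto\det(e,x)e$, and put $\eps=q-1$. For $b\in\Z_\ell^3$ define $\rho_b(\gamma_i)=1+\eps b_in(e_i)$. Then $\rho_b\phi(\gamma_i)=1+q\eps b_in(e_i')$, where $e_i'=\rho_b(g_i)e_i$. In the ring of restricted power series in $b$ we have $\rho_b(g_i)\equiv1+\eps\sum_sc_{is}b_sn(e_s)\bmod\eps^2$, and therefore
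\[\eps^{-1}\bigl(q\det(e_i',e_j')-1\bigr)\equiv1+(c_{jh}-c_{ih})b_h\bmod\eps.\]
By Hensel's lemma the three left sides vanish at some $b\in(\Z_\ell^\times)^3$. The three determinants then equal $q^{-1}$, so $e_1'+e_2'+e_3'=0$, and $e_i'=Ge_i$ for a matrix $G$ of determinant $q^{-1}$. As $Gn(e_i)G^{-1}=q\,n(e_i')$, we get $\rho_b\phi=G\rho_bG^{-1}$. Finally, $n(e_1)$ and $n(e_2)$ have no common eigenline.
\end{proof}

\subsection{Residually nontrivial representations}
We turn to Theorem \ref{center}. Shrinking $X$ and extending $k$, we may assume that $X$ is affine with a rational base point, and that $G_k$ fixes the class of each irreducible constituent $V_i$ of $\sigma$. Put $\pi=\pi_1(X_{\bar k})$ and $\Lambda=\OO[[\pi]]$. Let $J\subset\Lambda$ be the kernel of $\sigma$; it is $G_k$-stable. Powers of $J$ are understood to be closed.

\begin{lemma}\label{conormal}
The $\OO$-module $J/J^2$ is free of finite rank. There are $F\in G_k$ and $q>1$ such that the eigenvalues $\lambda_1,\dots,\lambda_d$ of $F$ on $J/J^2$ are algebraic, of absolute values $q^{w_i/2}$ with integers $w_i\geq1$.
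\end{lemma}
\begin{proof}
Put $S=\Lambda/J$, a finite free $\OO$-module. Then $J/J^2=\operatorname{Tor}_1^\Lambda(S,S)=H_1(\pi,S\otimes_\OO S)$. As $X$ is affine, $\pi$ has $\ell$-cohomological dimension at most one, and its cohomology with finite $\ell$-primary coefficients is finite. This gives the first claim. Moreover
\[(J/J^2)\otimes K=\bigoplus_{i,j}V_i\otimes H_1(\pi,V_i^\vee\otimes V_j)\otimes V_j^\vee.\]
Let $Y\to X_{\bar k}$ be the finite Galois cover defined by $\pi\to(S/\ell)^\times$. The $V_i$ and these homology groups depend only on the quotient of $\pi$ by $\ker(\pi_1(Y)\to\pi_1^\ell(Y))$. Spread out the cover together with its smooth compactification. By specialization for $\pi_1^\ell(Y)$ \cite[Expos\'e XIII]{SGA1}, this quotient is identified with its analogue over a closed point, compatibly with the decomposition group; compare \cite[proof of Theorem 1.1.3]{Lit21}. So we may assume that $k=\F_q$, and take $F$ to be Frobenius. Each $V_i$ extends to a lisse sheaf on $X$ with determinant of finite order \cite[1.3.4, 1.3.14]{Del}, and this sheaf is pure of weight zero \cite[Th\'eor\`eme VII.6]{Laf}. Finally $H_1(\pi,V_i^\vee\otimes V_j)=H^1_c(X_{\bar k},V_i^\vee\otimes V_j)(1)$ is mixed of weights at most $-1$ by \cite[3.3.1]{Del}.
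\end{proof}

\begin{proof}[Proof of Theorem \ref{center}]
The congruence gives $v(\rho(J))\geq N$. It suffices to show that $\rho(J)$ is nilpotent. Indeed, semisimplicity then gives $\rho(J)=0$, so $\rho$ is a sum of copies of the $V_i$. The central idempotents of $(\Lambda/J)\otimes K$ lift to $\ell^{-c}\Lambda$ for a fixed $c$. If $N>c$, their images under $\rho$ and $\sigma^{\oplus m}$ are idempotent matrices whose difference has positive valuation. Such matrices have equal rank, so the multiplicities agree. If $J=J^2$, then $\rho(J)=0$ for any $N>0$, so we assume $d\geq1$.

\emph{Characteristic zero.} Specialization preserves $\pi$ and arithmeticity, so we may assume that $k$ is a number field. Let $W=\max w_i$ and $V=(\Lambda/J^{W+1})\otimes K$. The dual of $V$ is a finite-dimensional Galois-stable space of functions on the pro-algebraic completion of $\pi$. By Petrov \cite[Corollary 8.6]{Pet}, every such space is de Rham above $\ell$ and unramified almost everywhere. By Bogomolov \cite{Bog}, the image of such a representation is open in the $\Q_\ell$-points of its Zariski closure. The semisimple part of $F$ on $V$ lies in this closure and generates a bounded subgroup, so a power of it comes from $G_k$. Changing $F$, and raising the $\lambda_i$ to a power, we may assume that $F$ is semisimple on $V$.

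Choose $y_1,\dots,y_d\in J$ giving a basis of $(J/J^2)\otimes K$, with $Fy_i-\lambda_iy_i\in J^{W+1}$. Choose $e\geq0$ with $\ell^eJ\subset\sum\OO y_i+J^2$. The replacement leading to \eqref{equiv} preserves the inequality $v(\rho(J))\geq N$, so we may assume \eqref{equiv}. Suppose $N>2e$, and put $x_i=\ell^{-2e}\rho(y_i)$ and $M=\ell^{-e}\rho(J)$. Then $M\subset\sum\OO x_i+M^2$. Iterating, $M$ lies in the $\OO$-span of the nonempty monomials in the $x_i$. Since $\Phi(x_i)-\lambda_ix_i\in M^{W+1}$, Theorem \ref{nilp} shows that $\rho(J)$ is nilpotent once $N>2e+W\beta$. This bound is finite by Lemma \ref{beta}(2), and it does not depend on $m$.

\emph{Positive characteristic.} Replace $F$ by a power so that $\lambda_i\equiv1\bmod\ell^2$. Choose $y_1,\dots,y_d\in J$ giving a basis of $J/J^2$ with $Fy_i-\lambda_iy_i\in\sum_{j>i}\OO y_j+J^2$, and now give $y_i$ weight $d+i-1$. Then $Fy_i-\lambda_iy_i$ has a $J$-adic expansion, with coefficients in $\OO$, in monomials of greater weight.

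Let $n=rm$. The ring of conjugation invariants of $d$ matrices of size $n$ over $\OO$ is generated by multihomogeneous elements of degree at most $(d+1)n^4$. Over the residue field this is \cite[Theorem 1.5]{DM}. It lifts to $\OO$ by Nakayama's lemma, because the invariants have generators defined over $\Z$ \cite{Don}. For a multihomogeneous invariant $R$ of weight $w(R)>0$, put $R_j=R(\rho(F^jy_1),\dots,\rho(F^jy_d))$. These sequences have a common period, since $\rho$ is arithmetic. Let $\nu$ be the minimum of $v(R_j)/w(R)$ over all $j$ and all generators $R$. Then $\nu\geq N/(2d)$, and $v(R_j)\geq\nu w(R)$ for every multihomogeneous invariant.

If $\nu=\infty$, all elements of $\rho(J)$ have trace zero, so $\rho(J)$ is nilpotent. Otherwise, suppose $N\geq4d$, and consider the lattice spanned by all the periodic sequences $\ell^{-\nu w(R)}R_j$. If $R$ has multidegree $a$, then $R_{j+1}-\lambda^aR_j$ is a convergent sum of sequences attached to invariants of greater weight. So the shift acts on this lattice as the identity modulo $\ell^2$. Having finite order, it is the identity. For a generator $R$ attaining the minimum we conclude that $v((1-\lambda^a)R_0)\geq\nu(w(R)+1)$. Thus
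\[N/(2d)\leq\nu\leq v(\lambda^a-1)\leq c\log\bigl(2+(d+1)n^4\bigr)\]
by \eqref{yu}, as $\lambda^a\neq1$. This is impossible when $N=C\log(2m)$ and $C$ is large.
\end{proof}

\subsection{Other questions}
Two gaps remain. The proof of Theorem \ref{main}(3) needs the abundance of points of a given degree over a finite field. Over other fields we have only placed the leading coefficient between $1$ and $2$.

\begin{question}
Is the factor $2$ in Theorem \ref{main}(1) optimal for curves of positive genus over a number field?
\end{question}

In Theorem \ref{center}, characteristic zero was used only to make $F$ semisimple on $(\Lambda/J^{W+1})\otimes K$. The factor $\log(2m)$ can therefore be removed whenever Frobenius is semisimple on that space, as is expected. We do not know how to remove it unconditionally.

\end{document}
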